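# Sharp asymptotics for the graph diameter in long-range percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long-range percolation on $\mathbb Z^d$ with edge probabilities $|x-y|^{-s+o(1)}$, where $d<s<2d$. Nearest-neighbor edges need not be present, provided there is an infinite component. We show that the diameter $D_L$ of the largest component in a box of side of order $L$ is almost surely asymptotic to the typical graph distance at scale $L$. When the edge probabilities are comparable to $|x-y|^{-s}$, this gives $D_L\sim\phi(L)(\log L)^\Delta$, with $\Delta^{-1}=\log_2(2d/s)$ and $\phi$ log-log-periodic. We also determine the sign and the exact order of the next term.

## 1. Main results

Let $\mathbb G$ be the random graph on $\mathbb Z^d$ in which distinct $x,y$ are joined with probability $1-e^{-q(x-y)}$, independently for different pairs. The function $q$ is even, takes values in $[0,\infty]$, and satisfies
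$$\lim_{|x|\to\infty}\frac{\log q(x)}{\log|x|}=-s,\qquad d<s<2d,\tag{1.1}$$
where $|\cdot|$ is the supremum norm. We treat two settings, each with its own exponent $\kappa$:

- **(N)** All nearest-neighbor edges are present. Here $\kappa:=1/d$.
- **(P)** The function $q$ is finite and $\mathbb G$ has an infinite component almost surely. Here $\kappa:=1$.

Write $\mathscr C_\infty$ for the unique infinite component, $D(x,y)$ for the graph distance, and $B(0,n):=\{x:D(0,x)\le n\}$. Let $\mathbb G_L$ be the graph induced on $\Lambda_L:=[-L,L]^d\cap\mathbb Z^d$, with distance $D_L(x,y)$. Let $\mathscr C_L$ be its largest component and $D_L$ the diameter of $\mathscr C_L$. Set
$$\gamma:=\frac s{2d},\qquad \Delta:=\frac1{\log_2(1/\gamma)} .$$

Biskup [6] proved that, in setting (N), $D_L=(\log L)^{\Delta+o(1)}$ in probability. This leaves open whether the diameter exceeds the typical distance by a constant, or even a diverging, factor. We show that it does not.

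**Theorem 1.1.** *Assume (1.1) and either (N) or (P). Let $T(L):=\min\{n:\mathbb E|B(0,n)|\ge L^d\}$. Then $T(L)=(\log L)^{\Delta+o(1)}$ and*
$$\lim_{L\to\infty}\frac{D_L}{T(L)}=1\qquad\text{almost surely.}$$
*Moreover, conditionally on $0,x\in\mathscr C_\infty$, we have $D(0,x)/T(|x|)\to1$ in probability as $|x|\to\infty$.*

For power-law decay we can identify the next order as well. Below, $\asymp$ means that the ratio of the two sides lies between two positive constants.

**Theorem 1.2.** *Suppose in addition that $q(x)\asymp|x|^{-s}$ for large $|x|$. There is a convex increasing bijection $\Phi$ of $[0,\infty)$ with $\Phi(u/\gamma)=2\Phi(u)$ such that, almost surely for all large $L$,*
$$D_L-\Phi(\log L)\ \asymp\ (\log L)^{\Delta-1}\log\log L+(\log L)^{\kappa}.\tag{1.2}$$
*The implied constants are deterministic.*

The scaling relation says that $\Phi(\log L)=\phi(L)(\log L)^\Delta$, where $\phi$ is positive and continuous and $\phi(L^\gamma)=\phi(L)$. The first term on the right of (1.2) comes from pairs of vertices that miss all their best long edges. The second comes from vertices caught in local traps. The first term dominates exactly when $s\ge 2^{1/(d+1)}d$ in setting (N), and when $s\ge\sqrt2\,d$ in setting (P).

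The same function governs typical distances and the volume of balls.

**Theorem 1.3.** *Under the assumptions of Theorem 1.2 there is $C<\infty$ such that, conditionally on $0,x\in\mathscr C_\infty$ and with probability tending to one as $|x|\to\infty$,*
$$\bigl|D(0,x)-\Phi(\log|x|)\bigr|\le C(\log|x|)^{\Delta-1}\log\log|x| .$$
*Furthermore, almost surely on $\{0\in\mathscr C_\infty\}$,*
$$\log|B(0,n)|=d\,\Phi^{-1}(n)+O(\log n).$$

We do not identify the constants in (1.2), and we do not decide whether $\phi$ is non-constant for every $q$.

Section 2 reviews earlier work. Section 3 analyzes the expected volume of balls and constructs $\Phi$. Section 4 proves the three theorems, subject to one estimate that is established in Section 5.

## 2. Related work

The study of the diameter began with Benjamini and Berger [3] and Coppersmith, Gamarnik and Sviridenko [9]. For $s=d$ its leading-order asymptotic is due to Wu [16]. For $s=2d$ it grows like a power of $L$ (Ding and Sly [11], Bäumler [2]). For $s>2d$ there is a linear lower bound on distances (Berger [4]).

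For $d<s<2d$, Biskup found the exponent $\Delta$ for typical distances in [5], and for the diameter in setting (N) in [6]. Biskup and Lin [8] showed that typical distances in setting (N) are of order $(\log|x|)^\Delta$, and obtained a log-log-periodic asymptotic in a continuum model.

The closest result to ours is that of Biskup and Krieger [7]. In setting (N), with $q(x)\sim\beta|x|^{-s}$ for a norm $|\cdot|$ and $\beta$ outside a countable set, they prove that $D(0,x)\sim\phi_\beta(|x|)(\log|x|)^\Delta$ in probability for most $x$. They also show that $\phi_\beta$ is non-constant for large $\beta$. Their Section 2.2 lists the diameter, and the extension to setting (P), as open problems. Our theorems settle both, remove the exceptional set of $\beta$, and supply a rate. Where both results apply, $\phi=\phi_\beta$.

In setting (P), polylogarithmic upper bounds on the diameter with a non-sharp exponent appear in Crawford and Sly [10] and Mitsche and Scali [14]. That all smaller components have polylogarithmic size, which we reprove along the way, is known; see also [13].

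Several ideas below are borrowed:

- Lemma 3.2 refines the recursive inequality of Trapman [15].
- Hallatschek and Fisher [12] derived heuristically a self-consistency relation for the growth of a related model.
- Doubling along doubly exponential scales, as in Lemma 3.4, is the basis of [7, 8].
- The hierarchy of good blocks and the inequality $(2d-s)\Delta>d$ come from [6].
- Proposition 4.2 plays the role that the estimate of Antal and Pisztora [1] plays in nearest-neighbor percolation.

The main new ingredient is a recursion for the moment of order $d/s$ of the volume, in which errors contract. The counting arguments of Section 5 and the lower bounds in (1.2) also appear to be new.

## 3. Volume growth

From now on we assume (N) or (P), together with
$$c_0|x|^{-s-\eta}\le q(x)\le C_0|x|^{-s}\qquad(|x|\ge r_0),\tag{3.1}$$
where $r_0$ is a positive integer and $0\le\eta\le\eta_0$. Theorems 1.2 and 1.3 concern $\eta=0$. Under (1.1) alone, (3.1) holds for any $\eta>0$ once $s$ is replaced by $s-\eta/2$.

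The constants $c_1,K,K_1,K_2,K_3,\epsilon,\delta,M,\eta_0$ depend only on $d$ and $s$, and can be chosen locally uniformly in $s$. Other constants may depend on $q$, and $c,C$ change from line to line. For a box $Q$, we write $D_Q$ for the distance in the graph induced on $Q$. Let $B_n(x):=\{y:D(x,y)<n\}$, and let $B_n^r(x)$ be the same set computed in the graph induced on $x+\Lambda_r$. We omit $x$ when $x=0$.

Besides the Harris and van den Berg–Kesten (BK) inequalities, we use one external result. It is trivial in setting (N).

**Theorem A** ([5, Theorem 3.2]). *For every $\zeta\in(0,2d-s-\eta)$ there is $\rho\in(0,1]$ with the following property. For all large $\ell$, the graph induced on a cube of side $\ell$ has a component with at least $\rho\ell^d$ vertices, with probability at least $1-e^{-\ell^\zeta}$.*

Averaging over the vertices of the cube gives $a_0,p_0>0$ such that, for large $r$,
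$$\mathbb E|B^r_\infty|\ge a_0r^d,\qquad \mathbb P\bigl(|B^r_\infty|\ge\sqrt r\,\bigr)\ge p_0 .\tag{3.2}$$

For $n\ge1$ define
$$f(n):=\log\mathbb E|B_n|,\qquad m(n):=\frac sd\log\mathbb E|B_n|^{d/s},$$
and put $f(0)=m(0)=0$. Then $0\le m(n)\le f(n)\le Cn$. Let $\psi$ be the least concave majorant of $m$ on $[0,\infty)$. It is nondecreasing, Lipschitz and piecewise affine, and each of its corners is an integer $j$ with $\psi(j)=m(j)$. Set
$$\Psi(t):=\gamma^{-1}\psi(t/2),\qquad K:=\frac{2s}{s-d}.$$

**Theorem 3.1.** *If $\eta_0$ is small enough, then for all large $n$,*
$$(1-K\eta)\Psi(n)-C\log n\le m(n)\le f(n)\le\Psi(n)+C\log n .$$

The exponent $d/s$ is chosen so that $m$ appears in both the upper and the lower bound. We begin with the upper bound.

**Lemma 3.2.** *Let $B'_j$ be an independent copy of $B_j$. For $|x|\ge r_0n$,*
$$\mathbb P(x\in B_n)\le\sum_{k=1}^{n-1}\mathbb E\min\bigl\{1,\ C_0(n/|x|)^s|B_k|\,|B'_{n-k}|\bigr\}.\tag{3.3}$$
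*Consequently,*
$$f(n)\le\Psi(n)+C\log(1+n),\qquad\psi(t)\le\Psi(t)+C\log(1+t),\qquad f(n)\le Cn^{1/\Delta}.\tag{3.4}$$

*Proof.* A geodesic from $0$ to $x\in B_n$ has an edge of length at least $|x|/n$. Suppose this is its $k$-th edge. It then joins $B_k\setminus B_{k-1}$ to the set $B_{n-k}(x)$ computed in the graph with $B_k$ removed. Revealing the edges that touch $B_{k-1}$ determines $B_k$. It does not reveal the edges outside $B_k$, nor those from $B_k\setminus B_{k-1}$ to the complement of $B_k$. This gives (3.3).

For $W\ge1$ we have $\sum_x\min\{1,C_0(n/|x|)^sW\}\le Cn^dW^{d/s}$. By concavity, $\frac ds(m(k)+m(n-k))\le\Psi(n)$. Summing (3.3) over $x$ therefore gives the first bound in (3.4). Its right side is a concave majorant of $m$, which gives the second. Iterating the second shows that $\gamma^i\psi(2^i)$ is bounded, and the third follows. ∎

The lower bound rests on the next lemma.

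**Lemma 3.3.** *Let $r\ge r_0$ and suppose $\mathbb P(|B_j^r|\ge W)\ge p$. Let $Q$ be a cube of side $R\ge40r$, let $Q_0\subset Q$ be a box with sides at most $R/2$, and let $A\subset Q_0$ satisfy $|A|W\ge R^{s+\eta}$. Conditionally on the edges inside $Q_0$, with probability at least $1-\exp\{-cp(R/r)^d\}$,*
$$\bigl|\{y\in Q:D_Q(A,y)\le j\}\bigr|\ge c_*pR^d .$$
*Here $c_*\in(0,1]$ is a constant.*

*Proof.* The set $Q\setminus Q_0$ contains a slab of width $R/4$. Hence there is a cube $Q'$ with $Q'+\Lambda_{2r}\subset Q\setminus Q_0$ whose side is a multiple of $2r+1$ and at least $R/20$.

For $y\in Q'$, consider the event that $|B_j^r(y)|\ge W$ and some edge joins $B_j^r(y)$ to $A$. It implies $D_Q(A,y)\le j$ and has probability at least $p':=(1-e^{-c_0})p$. These events are independent within each residue class modulo $2r+1$, and each class has $N:=|Q'|/(2r+1)^d$ members.

Let $S$ be the number of these events that occur. Hölder's inequality over the classes gives
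$$\mathbb E\,e^{-S/(2r+1)^d}\le e^{-(1-1/e)p'N}.$$
Thus $\mathbb P(S\le p'|Q'|/2)\le e^{-p'N/8}$. ∎

Put $\gamma_+:=(s+\eta)/(2d)$.

**Lemma 3.4.** *For each $a>0$ there is $C_a$ such that, if $r\ge C_a$ and $\mathbb E|B_n^r|\ge ar^d$, then*
$$\psi(2^in)\ge\gamma_+^{-i}(d\log r-C_a)\qquad(i\ge0).$$

*Proof.* Constants in this proof depend on $a$. Let $p:=a3^{-d}/2$. We construct $W_i$ and $r^{(i)}$ with $(r^{(i)})^d\le CW_i$ and
$$\mathbb P\bigl(|B_{2^in}^{r^{(i)}}|\ge W_i\bigr)\ge\tfrac p2(1+2^{-i}).$$
Since $|B_n^r|\le(3r)^d$, we can start with $W_0:=ar^d/2$ and $r^{(0)}:=r$.

Given step $i$, let $R=2r^{(i+1)}+1$ be the largest odd integer with $R^{s+\eta}\le W_i^2$, and let $W_{i+1}:=c_*pR^d/2$. Then $W_{i+1}\ge cW_i^{1/\gamma_+}$, and $(R/r^{(i)})^d\ge cW_i^{1/\gamma_+-1}$. Apply Lemma 3.3 with $A=B_{2^in}^{r^{(i)}}$ and $j=2^in$. If $r$ is large, it fails with probability at most $2^{-i-2}$, which completes the step.

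Iteration gives $\log W_i\ge\gamma_+^{-i}(\log W_0-C)$. Finally, $m(2^in)\ge\log W_i-C$. ∎

Together with (3.2) and (3.4), this yields
$$ct^{\log_2(1/\gamma_+)}\le\psi(t)\le Ct^{1/\Delta}\qquad(t\ge1).\tag{3.5}$$
In particular, $\log t=o(\psi(t))$.

Let $c_1:=(1-\gamma)/9$. Fix $\epsilon>0$ small compared with $c_1$, and then $\delta>0$ small compared with $\epsilon$. Call $t$ *regular* if $\psi(t)\ge(1-\delta)\Psi(t)$. If $4t/5$ is regular, concavity gives
$$\psi(t/2)\ge\tfrac34\psi(2t/5)+\tfrac14\psi(4t/5)\ge\Bigl(1+\tfrac{1-\gamma}8\Bigr)\psi(2t/5),$$
and so
$$\Psi(4t/5)\le(1-c_1)\Psi(t).\tag{3.6}$$

**Lemma 3.5.** *Let $n$ be large and let every $t\in[n/10,4n/5]$ be regular. There are integers $j,k\in[n/5,4n/5]$ with*
$$j+k=n,\qquad\tfrac ds\bigl(\psi(j)+\psi(k)\bigr)=\Psi(n).$$
*Moreover, with $r:=\lceil e^{(1+\epsilon)\Psi(j)/d}\rceil$, there is $W$ such that $p:=\mathbb P(|B_j^r|\ge W)$ satisfies*
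$$pW^{d/s}\ge\frac{e^{(d/s)\psi(j)}}{Cn},\qquad p\ge e^{-2\epsilon\Psi(j)},\qquad W\ge e^{(1-\epsilon)\Psi(j)}.\tag{3.7}$$

*Proof.* Suppose $\psi$ were affine on $[t,4t]$, where $t=n/5$. Regularity of $2t$ would give $\psi(4t)/\psi(2t)\ge3-2\gamma/(1-\delta)$. By (3.4) this ratio is at most $1/\gamma+o(1)$. This is impossible for small $\delta$, because $3-2\gamma>1/\gamma$.

So $\psi$ has a corner in $(n/5,4n/5)$. Let $j$ be the corner closest to $n/2$, and let $k:=n-j$. Then $m(j)=\psi(j)$ and $\psi$ is affine between $j$ and $k$. This proves the first claim.

A geodesic to a vertex of $B_j\setminus B_j^r$ has an edge of length at least $r/j$. By the BK inequality, (3.4) and concavity,
$$\mathbb E|B_j\setminus B_j^r|\le j^C\,e^{2\Psi(j/2)}\,r^{d-s}.$$
Regularity of $j/2$ gives $2\Psi(j/2)\le\frac s{d(1-\delta)}\Psi(j)$. The right side is therefore at most $\exp\{[1-(\frac sd-1)\epsilon+O(\delta)]\Psi(j)\}$. This is $o(e^{m(j)})$, since $m(j)\ge(1-\delta)\Psi(j)$.

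Jensen's inequality and subadditivity of $u\mapsto u^{d/s}$ now give $\mathbb E|B_j^r|^{d/s}\ge\frac12e^{(d/s)\psi(j)}$. The values of $|B^r_j|$ fall into at most $Cn$ dyadic ranges, so one of these ranges yields the first bound in (3.7). The other two follow from $W\le(2r+1)^d$ and $p\le1$. ∎

Define $U(n):=(1-K\eta)\Psi(n)-K'\log n$, where $K'$ is a large constant fixed in the next proof. If $\eta_0$ is small, then $U(n)\ge(1-\epsilon/2)\Psi(n)$ for large $n$.

**Proposition 3.6.** *Let $\ell$ be large, and let $n_*$ be the least integer with $\Psi(n_*)\ge(1+\epsilon)d\log\ell$. Let $n\ge n_*$, and suppose every $t\in[n_*/10,4n/5]$ is regular. Let $Q_0$ be a box with sides at most $\ell$, and let $A\subset Q_0$ satisfy $|A|\ge\ell^{d(1-4\epsilon)}$. Let $\Lambda\supset Q_0$ be a cube of side at least $e^{(1+3\epsilon)\Psi(n)/d}$. Conditionally on the edges inside $Q_0$, with probability at least $1-\exp\{-\ell^{c_1/4}\}$,*
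$$\bigl|\{y\in\Lambda:D_\Lambda(A,y)\le n+n_*\}\bigr|\ge e^{U(n)}.$$

*Proof.* We use induction on $n$. We also show that for $n=n_*$ the distance $n+n_*$ can be replaced by $n_*$.

Take $j,k,r,W,p$ from Lemma 3.5 and set $R:=\lceil(e^{U(n)}/(c_*p))^{1/d}\rceil$. Then
$$U(n)\le d\log R\le(1+3\epsilon)\Psi(n).$$
So $R\ge2\ell$, and $R\ge40r$ by (3.6). Choose a cube $Q$ of side $R$ with $Q_0\subset Q\subset\Lambda$. We first find a set $A_1$, inside a box $Q_1\subset Q$ with sides at most $R/2$, such that
$$\log|A_1|\ge(1-K\eta)\Psi(k)-K'\log n.\tag{3.8}$$

If $\Psi(k)\le(1-4\epsilon)d\log\ell$, take $A_1:=A$ and $Q_1:=Q_0$.

Otherwise let $k':=\max\{k,n_*\}$. Then
$$\Psi(k')\le(1+6\epsilon)\Psi(k)\le(1+6\epsilon)(1-c_1)\Psi(n).$$
In particular $k'<n$, so this case cannot occur when $n=n_*$. Choose a cube $Q_1$ between $Q_0$ and $Q$, of side $\lceil e^{(1+3\epsilon)\Psi(k')/d}\rceil\le R/2$. The induction hypothesis for $k'$, applied in $Q_1$, provides $A_1$. Its vertices lie within distance $k+n_*$ of $A$.

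We now check the hypothesis $|A_1|W\ge R^{s+\eta}$ of Lemma 3.3. By (3.4), (3.7) and (3.8),
$$\tfrac ds\log(|A_1|W)\ge\log\tfrac1p+\Psi(n)-\tfrac ds\bigl(K\eta\Psi(n)+K'\log n\bigr)-C\log n .$$
On the other hand,
$$\tfrac ds\log R^{s+\eta}\le\log\tfrac1p+\Psi(n)-\bigl(K\eta\Psi(n)+K'\log n\bigr)+2\eta\Psi(n)+C .$$
Here $C$ does not depend on $K'$. Since $(1-\frac ds)K=2$, the hypothesis holds once $K'$ is large.

Lemma 3.3 thus gives $c_*pR^d\ge e^{U(n)}$ vertices within distance $j$ of $A_1$, as required. This step fails with probability at most
$$\exp\{-ce^{U(n)}r^{-d}\}\le\exp\{-e^{c_1\Psi(n)/2}\}.$$
The values of $\Psi$ met in the recursion exceed $d\log\ell$ and grow geometrically. The failure probabilities therefore add up to less than $\exp\{-\ell^{c_1/4}\}$. ∎

*Proof of Theorem 3.1.* We first find one long interval of regular points, and then show that regularity propagates. Let $M$ be a large constant.

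Put $g(u):=\log(\Psi(e^u)/\psi(e^u))$. By concavity, $u\mapsto\log\psi(e^u)$ has slope in $[0,1]$, so $g$ is $1$-Lipschitz. By (3.4), $\liminf_{u\to\infty}g(u)\ge0$. Telescoping and (3.5) give
$$\int_0^Vg(u)\,du\le V\log(\gamma_+/\gamma)+C\le\eta V+C .$$
If $e^u$ is not regular, then $g(u)>\delta$, and the integral of $g^+$ over $[u-\delta,u+\delta]$ is at least $\delta^2$. Hence, if $\eta_0<\delta^2/(2+\log M)$, there are arbitrarily large $t_0$ for which all of $[t_0,Mt_0]$ is regular.

Fix such a $t_0$. Apply Lemma 3.5 at $n_0:=\lceil100t_0\rceil$ to get $j,r,W,p$, and let $\ell:=2r+1$. Then $W\ge\ell^{d(1-4\epsilon)}$, and $j\le n_*\le n_0$ by (3.6). Suppose $n\ge n_0$ and all of $[t_0,4n/5]$ is regular. Proposition 3.6 with $A=B_j^r$ gives $\mathbb P(|B_{n+2n_0}|\ge e^{U(n)})\ge p/2$. By (3.7),
$$m(n+2n_0)\ge U(n)-\Psi(n_0).\tag{3.9}$$
Concavity then gives
$$\psi(n)\ge(1-2n_0/n)\bigl(U(n)-\Psi(n_0)\bigr).$$

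For $n\ge Mt_0-1$, both $n_0/n$ and $\Psi(n_0)/\Psi(n)$ are small when $M$ is large; for the second ratio, iterate (3.6). So the right side exceeds $(1-\delta/2)\Psi(n)$, provided $M$ is large, $\eta_0$ is small and $t_0$ is large.

Thus regularity on $[t_0,t]$, with $t\ge Mt_0$, extends to $[t_0,5t/4]$. **All large $t$ are therefore regular**, and (3.9) holds for all large $n$. Since $\Psi$ is Lipschitz, (3.9) and (3.4) prove the theorem. ∎

We record some consequences for the convex function $\sigma:=\Psi^{-1}$. By (3.4), (3.6) and convexity, for large $u$ and $0\le v\le1$,
$$\sigma((1+v)u)\le(1+K_2v)\sigma(u),\qquad2\sigma(u)\le\sigma(u/\gamma+C\log u).\tag{3.10}$$

Now let $\eta=0$. Theorem 3.1 and (3.4) give $|\psi(2t)-\psi(t)/\gamma|\le C\log(2+t)$. Hence
$$F(t):=\lim_{i\to\infty}\gamma^i\psi(2^it)$$
exists. It is concave, it is positive for $t>0$, and it satisfies
$$F(2t)=F(t)/\gamma,\qquad F(t)=\Psi(t)+O(\log(2+t)).$$
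Define $\Phi(u):=F^{-1}(du)$. This function is convex and $\Phi(u/\gamma)=2\Phi(u)$. It follows that, for large $u$,
$$\Phi(u+h)-\Phi(u)\asymp hu^{\Delta-1}\quad(0<h\le u),\qquad\sigma(du)=\Phi(u+O(\log u)).\tag{3.11}$$
Lemma 3.4 also gives a bound with no logarithmic loss:
$$r\ge C_a\ \text{ and }\ \mathbb E|B_n^r|\ge ar^d\quad\Longrightarrow\quad F(n)\ge d\log r-C_a.\tag{3.12}$$

## 4. Diameter control

Proposition 3.6 needs a starting set of polylogarithmic size before its failure probability can beat a union bound over $\Lambda_L$. We build such sets, called cores, by a block construction. We then show that every vertex of $\mathscr C_L$ is close to a core, and that any two cores are joined in nearly optimal time.

Strict convexity of $\log_2(1/\gamma)$ on $[\frac12,1]$ gives $1/\Delta<2(1-\gamma)$, that is, $d/\Delta<2d-s$. After decreasing $\eta_0$, we can therefore fix $\zeta$ and $\epsilon'\in(0,\epsilon)$ with
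$$d/\Delta<\zeta<2d-s-\eta-2\epsilon'.\tag{4.1}$$
Let $\alpha:=\frac12\min\{\Delta-1,1/d\}$ and $K_3:=\max\{8/c_1,2/\zeta\}$. Choose an integer $b$ so large that
$$b^{\epsilon'}\ge2^{d+1},\qquad(b/2)^d\ge4b^\zeta,\qquad\min\{b^{\zeta/d},\,b^{\zeta\Delta-d},\,b^{\alpha/K_3}\}\ge4 .$$
Then choose a large integer $\ell_0$, and set $\ell_i:=\ell_0b^i$ and $w_i:=\ell_i^\zeta$. Let $I$ be the least index with $\ell_I\ge(\log L)^{K_3}$. Note that $2^I\le C(\log L)^\alpha$.

An *$i$-block* is a box with all sides in $[\ell_i,2\ell_i)$. Partition $\Lambda_L$ into $I$-blocks, each of these into $(I-1)$-blocks, and so on down to level $0$. A block of positive level has between $(b/2)^d$ and $(2b)^d$ children.

Write each edge between different $0$-blocks as the union of two independent edges, one *primary* and one *reserve*, each governed by $q/2$. Edges inside $0$-blocks count as primary.

**Definition.** A $0$-block is *good* if it has a component with at least $\rho\ell_0^d$ vertices. Its *core* is its largest component, with ties broken by a fixed rule. A block of positive level is *good* if at least half of its children are good and the cores of any two good children are joined by a primary edge. Its *core* is the union of these cores. All other blocks are *bad*. Let $\mathcal K$ be the union of the cores of the good $I$-blocks.

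The core of a good $i$-block has at least $\rho\ell_i^{d-\epsilon'}$ vertices. Any two of them are within distance
$$\tau_i:=2^i(\tau_0+1)-1$$
inside the block. Here $\tau_0:=(2\ell_0)^d$ in setting (P) and $\tau_0:=2d\ell_0$ in setting (N).

**Lemma 4.1.** *If $\ell_0$ is large, an $i$-block is bad with probability at most $e^{-w_i}$.*

*Proof.* For $i=0$ this is Theorem A. By induction, the probability at level $i+1$ is at most
$$2^{(2b)^d}e^{-w_i(b/2)^d/2}+(2b)^{2d}\exp\{-c\,\ell_i^{2d-2\epsilon'-s-\eta}\},$$
with $c$ independent of $\ell_0$. The two terms account for too many bad children and for a missing edge. By (4.1) and the choice of $b$, their sum is at most $e^{-w_{i+1}}$ when $\ell_0$ is large. ∎

The next estimate is proved in Section 5.

**Proposition 4.2.** *For large $L$, all $x\in\Lambda_L$ and $1\le\lambda\le(\log L)^2$,*
$$\mathbb P\bigl(C\lambda^\kappa<D_L(x,\mathcal K)<\infty\bigr)\le Ce^{-\lambda}.$$

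**Proposition 4.3.** *For large $L$, the following hold with probability at least $1-L^{-3}$.*

1. *All $I$-blocks are good.*
2. *For all $x,y\in\mathcal K$,*
$$D_L(x,y)\le\sigma\bigl((1+K_1\eta)d\log L+C\log\log L\bigr)+C(\log L)^\alpha .$$
3. *Every component of $\mathbb G_L$ that misses $\mathcal K$ has at most $(\log L)^C$ vertices.*

*In particular, $\mathcal K\subset\mathscr C_L$ and $|\mathscr C_L|\ge L^d(\log L)^{-C}$.*

*Proof.* Part 1 follows from Lemma 4.1, because $w_I\ge(\log L)^2$.

For part 2, take two good $I$-blocks at distance $R\ge\sqrt L$, and let
$$n:=\bigl\lceil\sigma\bigl((1+K_1\eta)\gamma d\log R+C\log\log L\bigr)\bigr\rceil .$$
For suitable $K_1$ and $C$ we have $e^{U(n)}\ge R^{(s+\eta)/2}\log L$. Surround the two blocks by cubes in $\Lambda_L$ of side $\lceil e^{(1+3\epsilon)\Psi(n)/d}\rceil$. This side is $o(R)$, so the cubes are disjoint.

Apply Proposition 3.6 to each core, with $\ell=2\ell_I$. Then $n_*\le(\log\log L)^C$, and each application fails with probability at most $e^{-(\log L)^2}$. The edges between the two cubes have not been examined. So the two resulting sets are joined by an edge, except with probability $e^{-c(\log L)^2}$.

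Any two vertices of the two cores are then within distance $2(\tau_I+n+n_*)+1$. By (3.10), this is at most the bound in part 2 with $\log R$ in place of $\log L$ in the leading term. A union bound covers all such pairs of blocks. For two blocks closer than $\sqrt L$, pass through a third block at distance between $\sqrt L$ and $10\sqrt L$ from both. Then use (3.10) again, together with $2\gamma>1$.

For part 3, condition on the primary edges and on the reserve edges that do not touch $\mathcal K$. This determines the components of $\mathbb G_L\setminus\mathcal K$. When part 1 holds, each vertex outside $\mathcal K$ independently has a reserve edge to $\mathcal K$ with probability at least $c\ell_I^{-2d}$. So a component with more than $\ell_I^{2d}(\log L)^2$ vertices is attached to $\mathcal K$, except with probability $e^{-c(\log L)^2}$. ∎

Take $\lambda=(d+3)\log L$ in Proposition 4.2. A union bound and the Borel–Cantelli lemma show that, almost surely for all large $L$,
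$$D_L\le\sigma\bigl((1+K_1\eta)d\log L+C\log\log L\bigr)+C(\log L)^\kappa.\tag{4.2}$$

We turn to the lower bounds. In both proofs $L$ is a power of $2$, and we find two vertices of $\mathscr C_L$ that are far apart in $\mathbb G$. By part 3 of Proposition 4.3, almost surely for large $L$ they belong to $\mathscr C_{L'}$ for every $L'\in[L,2L]$. Their distance therefore bounds $D_{L'}$ from below.

**Proposition 4.4.** *Almost surely for all large $L$,*
$$D_L\ge\sigma(d\log L-C\log\log L)+c(\log L)^\kappa .$$

*Proof.* Let $r:=\lfloor L^{1/(10d)}\rfloor$ and $h:=\lfloor c_2(\log L)^\kappa\rfloor$, with $c_2>0$ small. Pack $\Lambda_L$ with disjoint cubes $z+\Lambda_r$. For each center $z$ we define a set $S_z$, a set of exits $X_z$, and events $\mathcal T_z\subset\mathcal T'_z$.

- In setting (N), let $S_z:=z+\Lambda_h$ and $X_z:=(z+\Lambda_{h+r_0})\setminus S_z$. Let $\mathcal T_z=\mathcal T'_z$ be the event that no edge of length at least $r_0$ inside $z+\Lambda_r$ touches $S_z$.
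- In setting (P), let $S_z:=\{z+ir_0e_1:0\le i\le h\}$ and $X_z:=\{z'\}$, where $z':=z+\lfloor r/2\rfloor e_1$. Let $\mathcal T'_z$ be the event that the edges inside $z+\Lambda_r$ touching $S_z$ are exactly those of the path $z,z+r_0e_1,\dots,z+hr_0e_1,z'$. Let $\mathcal T_z:=\mathcal T'_z\cap\{|B_\infty^{\lfloor r/4\rfloor}(z')|\ge r^{1/3}\}$.

Call $z$ a *trap* if $\mathcal T_z$ occurs. These events are independent. For small $c_2$,
$$\mathbb P(\mathcal T_z)\ge p_0\,\mathbb P(\mathcal T'_z)\ge L^{-1/2}.$$
There are at least $cL^{9/10}$ centers. So the number $Z$ of traps is at least $\mathbb EZ/2$, except with probability $e^{-L^{1/3}}$. On the event of Proposition 4.3, every trap lies in $\mathscr C_L$.

Choose $C_2$ so that $|\mathscr C_L|>2\Theta$ on that event, where $\Theta:=L^d(\log L)^{-C_2}$. Let $n:=\lfloor\sigma(d\log L-C_3\log\log L)\rfloor$. Let $Y_z$ be the set of vertices at distance less than $n$ from $X_z$ in $\mathbb G\setminus S_z$.

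Call $z$ *spoiled* if $|Y_z|>\Theta$ or some edge joins $S_z$ to the complement of $z+\Lambda_r$. This event is independent of $\mathcal T'_z$. For large $C_3$, its probability is at most
$$|X_z|e^{f(n)}/\Theta+C|S_z|r^{d-s}\le(\log L)^{-2}.$$
The expected number of spoiled traps is thus at most $C(\log L)^{-2}\mathbb EZ$. By Markov's inequality, an unspoiled trap $z$ exists except with probability $C(\log L)^{-2}$. This is summable along powers of $2$.

Pick $y\in\mathscr C_L\setminus(Y_z\cup S_z)$. A path from $z$ to $y$ needs at least $h/r_0$ steps to leave $S_z$, and it leaves $S_z$ for the last time through $X_z$. Hence $D(z,y)\ge h/r_0+n$. ∎

**Proposition 4.5.** *If $\eta=0$, then almost surely for all large $L$,*
$$D_L\ge\Phi\Bigl(\log L+\frac1{5s}\log\log L\Bigr).$$

*Proof.* Let $\beta:=c_1/2$ and
$$n:=\Bigl\lfloor\Phi\Bigl(\log L+\frac1{4s}\log\log L\Bigr)\Bigr\rfloor,\qquad R:=\bigl\lceil L(\log L)^{1/(2s)}\bigr\rceil,\qquad r:=\lfloor L^{1-\beta}\rfloor .$$
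For $|x-y|\ge L/2$, call $(u,v)$ a *bridge* if $u\in B_k^r(x)$ and $v\in B^r_{n-k}(y)$ for some $1\le k<n$. The law of the number $N$ of bridges does not depend on $x$ and $y$.

We claim that $\mathbb P(N\ge R^s)\to0$. Otherwise, along a subsequence, each $y$ with $R/2\le|y|\le R$ would lie in $B_n^{2R}$ with probability bounded below. Then (3.12) would give $F(n)\ge d\log R-C$, contradicting the definition of $n$.

Let $\mathcal E(x,y)$ be the event that $B^r_\infty(x)$ and $B^r_\infty(y)$ both have at least $\sqrt r$ vertices and no bridge is an edge. By the claim and (3.2),
$$\mathbb P(\mathcal E(x,y))\ge\tfrac12p_0^2\,e^{-CR^s/L^s}=L^{-o(1)}.$$
Choose $\lfloor L^\beta/10\rfloor$ pairs $(x,y)$ with $|x-y|=L$, such that all the cubes $x+\Lambda_r$ and $y+\Lambda_r$ are disjoint and lie in $\Lambda_L$. Their events are independent. So at least $L^{\beta-o(1)}$ of them occur, except with probability $e^{-L^{\beta/2}}$.

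Suppose $\mathcal E(x,y)$ occurs and $D(x,y)<n$. A geodesic has an edge of length at least $L/n$. It must have a second edge of length at least $r/n$, since otherwise the first would be a bridge. By the BK inequality and concavity of $F$, such a path exists with probability at most
$$n^C\,e^{3F(n/3)}\,L^{-s}\,r^{d-s}.\tag{4.3}$$

The scaling relation gives $2F(n/3)=\frac sdF(2n/3)$. Concavity gives $F(n/3)+F(2n/3)\le\frac sdF(n)$. Passing to the limit in (3.6) gives $F(2n/3)\le(1-c_1)F(n)$. Therefore
$$3F(n/3)=F(n/3)+F(2n/3)+\Bigl(\frac sd-1\Bigr)F(2n/3)\le\Bigl[\frac sd+\Bigl(\frac sd-1\Bigr)(1-c_1)\Bigr]F(n).$$
Since $F(n)=(d+o(1))\log L$, the quantity in (4.3) is at most $L^{-(s-d)c_1/2+o(1)}$.

By Markov's inequality, except with probability $L^{-c}$, some pair satisfies both $\mathcal E(x,y)$ and $D(x,y)\ge n$. On the event of Proposition 4.3, both of its vertices lie in $\mathscr C_L$. The Borel–Cantelli lemma completes the proof. ∎

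*Proof of Theorem 1.2.* The upper bound follows from (4.2) and (3.11). Put $\Xi:=(\log L)^{\Delta-1}\log\log L$. Propositions 4.4 and 4.5, together with (3.11), give
$$D_L-\Phi(\log L)\ge c(\log L)^\kappa-C\,\Xi\qquad\text{and}\qquad D_L-\Phi(\log L)\ge c\,\Xi .$$
A suitable convex combination of these is the lower bound in (1.2). ∎

*Proof of Theorems 1.1 and 1.3.* We first treat typical distances. Let $L:=2|x|$. Theorem 3.1 gives $(1-K\eta)\Psi(n/2)\le\gamma\Psi(n)+C\log n$. Inserting this and (3.4) into (3.3) shows that, with probability tending to one,
$$D(0,x)\ge\sigma\bigl((1-K\eta)d\log L-C\log\log L\bigr).\tag{4.4}$$

For the upper bound, explore the component of $0$ one vertex at a time. Let $J$ be a polylogarithmic number exceeding the bound in part 3 of Proposition 4.3. The probability that one of the first $J$ vertices has an edge longer than $L/(2J)$ is at most $L^{-c}$. So, outside an event of probability $L^{-c}$, $0\in\mathscr C_\infty$ implies $0\in\mathscr C_L$. The same holds for $x$.

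Apply Proposition 4.2 with $\lambda=(\log L)^\alpha$, and then Proposition 4.3. On $\{0,x\in\mathscr C_\infty\}$, except with probability tending to zero,
$$D(0,x)\le\sigma\bigl((1+K_1\eta)d\log L+C\log\log L\bigr)+C(\log L)^\alpha.\tag{4.5}$$
By the Harris inequality, $\mathbb P(0,x\in\mathscr C_\infty)$ is bounded below. When $\eta=0$, the bounds (4.4), (4.5) and (3.11) give the first claim of Theorem 1.3.

For Theorem 1.1, recall that $\sigma(u)\ge cu^\Delta$ with $\Delta>1$. Combine (3.10) with Theorem 3.1, (4.2), Proposition 4.4, (4.4) and (4.5). Each of $T(L)$, $D_L$ and $D(0,x)$ then equals
$$(1+O(\eta)+o(1))\,\sigma(d\log L),$$
in the relevant sense of convergence. The constant in $O(\eta)$ depends only on $d$ and $s$. Letting $\eta\downarrow0$ along a sequence proves both limits. The bounds (3.5) give $T(L)=(\log L)^{\Delta+o(1)}$.

It remains to prove the volume estimate, so let $\eta=0$. Markov's inequality and the Borel–Cantelli lemma give $|B_n|\le n^2e^{f(n)}$ for all large $n$. This is the upper bound.

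For the lower bound, take $L:=\lceil e^{2F(n)}\rceil$. As above, on $\{0\in\mathscr C_\infty\}$ the origin is within distance $C(\log L)^\alpha$ of $\mathcal K$, except with probability summable in $n$. Apply Proposition 3.6 to all cores of $I$-blocks. Almost surely on $\{0\in\mathscr C_\infty\}$, for all large $n$,
$$\bigl|B\bigl(0,n+C(\log L)^\alpha\bigr)\bigr|\ge e^{U(n)}\ge e^{F(n)-C\log n}.$$
The shift in the radius is $O(n^{1-1/\Delta})$, so it changes $F$ by $O(1)$. ∎

## 5. Getting past the bad blocks

It remains to prove Proposition 4.2. We first show that a connected set cannot meet many bad blocks. The stretched-exponential bound on the volume is what produces the power $\Delta$ below.

**Lemma 5.1.** *Let $\ell_0$ be large, $x\in\Lambda_L$ and $t,\lambda\ge1$. With probability at least $1-2e^{-\lambda}$, the following holds for all $i\le I$. Every connected subgraph of $\mathbb G_L$ that contains $x$ and has at most $t$ edges meets at most*
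$$C\bigl(t\,w_i^{-\Delta}+(\lambda+i)/w_i\bigr)\tag{5.1}$$
*bad $i$-blocks. The constant $C$ does not depend on $\ell_0$.*

*Proof.* Fix $i$ and write $w=w_i$. Suppose such a subgraph meets $N\ge1$ bad $i$-blocks. Contract each of them to a point, and keep a minimal tree containing $x$ and these $N$ points.

The tree has at most $N$ further vertices of degree at least three. Call these vertices, the $N$ points, and $x$ its *nodes*. The nodes cut the tree into $E\le2N$ edge-disjoint paths, with lengths $t_1+\dots+t_E\le t$. None of these paths uses an edge inside one of the $N$ blocks.

We describe this structure by the following data:

- a rooted plane tree with $E$ edges, in at most $4^E$ ways;
- the set of nodes that are blocks, in at most $2^{E+1}$ ways;
- for each path, its length, its initial vertex and its final vertex.

Given the parent node, there are at most $(2\ell_i)^d$ choices of initial vertex. The final vertex determines the child node.

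For fixed data, the blocks are bad with probability at most $e^{-wN}$, independently of the existence of the paths. Apply the BK inequality and sum over final vertices. By (3.4), the path of length $t_e$ contributes at most $\exp\{Ct_e^{1/\Delta}\}$. Young's inequality gives
$$Ct_e^{1/\Delta}\le w/8+(C'-1)\,t_ew^{1-\Delta},$$
and $\sum_{k\ge1}e^{-kw^{1-\Delta}}\le w^{\Delta-1}$. The total probability is therefore at most
$$2e^{-wN+C'tw^{1-\Delta}}\sum_{E\le2N}\bigl(8(2\ell_i)^de^{w/8}w^{\Delta-1}\bigr)^E\le\exp\{C'tw^{1-\Delta}-wN/2\},$$
provided $\ell_0$ is large. Take $N:=\lceil2C'tw^{-\Delta}+2(\lambda+i)/w\rceil$ and sum over $i$. ∎

Call the core of a good block of level less than $I$ *stranded* if the parent of that block is bad. Every core is contained either in $\mathcal K$ or in a stranded core of the same or a higher level. A bad block is the parent of at most $(2b)^d$ stranded cores.

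*Proof of Proposition 4.2 in setting (N).* Every $0$-block is good and equals its core. So every vertex outside $\mathcal K$ lies in a stranded core. Let $t:=\lceil C_4\lambda^{1/d}\rceil$, and suppose $D_L(x,\mathcal K)>t$.

For each $\theta\in\{1,\dots,t\}^{d-1}$, take a monotone nearest-neighbor path $\Gamma_\theta$ that stays within bounded distance of the half-line from $x$ in direction $(t,\theta)$. We change the signs of the coordinates so that each one moves toward the farther face of $\Lambda_L$.

Send a traveler along $\Gamma_\theta$ in stages. In one stage it takes the stranded core containing its current position, moves by a shortest path to the last vertex of $\Gamma_\theta$ in that core, and then takes one step along $\Gamma_\theta$. We consider the stages that begin by time $t$. They cover only a polylogarithmic distance, so they stay inside $\Lambda_L$, and their total duration exceeds $t$.

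A stage that uses a core of level $i-1$ lasts at most $\tau_{i-1}+1\le C2^i\ell_0$. Charge it to the bad parent $i$-block. A traveler uses each core at most once, so it charges each bad block at most $(2b)^d$ times.

The $t^{d-1}$ walks, stopped at time $t$, form a connected graph with at most $t^d$ edges. This graph meets every charged block. On the event of Lemma 5.1, the number $N_i$ of charged $i$-blocks is therefore at most $t^d\nu_i$, where
$$\nu_i:=C\bigl(w_i^{-\Delta}+(\lambda+i)t^{-d}/w_i\bigr).$$

An $i$-block whose distance from $x$ lies in $[j\ell_i,(j+1)\ell_i)$ meets at most $C(1+t/(j+1))^{d-1}$ of the paths $\Gamma_\theta$. There are at most $C(j+1)^{d-1}$ such blocks. So $N_i$ blocks give rise to at most $C(N_i+t^{d-1}N_i^{1/d})$ meetings in total. Summing the durations over all travelers and dividing by $t^d$, we get
$$1\le C\ell_0\sum_{i=1}^I2^i\bigl(\nu_i+\nu_i^{1/d}\bigr),$$
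with $C$ independent of $\ell_0$.

The terms involving $w_i^{-\Delta}$ contribute at most $C\ell_0^{1-\zeta\Delta/d}$. By (4.1), this is less than $1/3$ for large $\ell_0$. With $\ell_0$ now fixed, the other terms contribute less than $1/3$ for large $C_4$. This contradiction shows that $D_L(x,\mathcal K)\le t$ on the event of Lemma 5.1. ∎

*Proof of Proposition 4.2 in setting (P).* Here a geodesic may avoid all cores. We show that it must nevertheless pass next to them regularly.

Fix a large level $\iota$, and put
$$\mu:=\ell_\iota^d,\qquad n:=\lceil C_4\lambda\rceil,\qquad t:=n\mu .$$
Let $\mathcal K_\iota$ be the union of the cores of level $\iota$. Let $\mathscr F$ be generated by the primary edges and by the reserve edges that do not touch $\mathcal K_\iota$. The graph $\mathbb G':=\mathbb G_L\setminus\mathcal K_\iota$ is $\mathscr F$-measurable. For two vertices connected in $\mathbb G'$, call the lexicographically first shortest path between them in $\mathbb G'$ *canonical*.

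A vertex outside $\mathcal K_\iota$ that lies in a good $\iota$-block is *marked* if a reserve edge joins it to the core of that block. Given $\mathscr F$, the marks are independent. Each such vertex is unmarked with probability at most $e^{-\chi}$, where $\chi:=c\,\ell_\iota^{d-\epsilon'-s-\eta}$. By (4.1), $\chi\mu\ge c\,\ell_\iota^\zeta$.

Fix vertices $v_0=x,v_1,\dots,v_n$ and a set $J\subset\{1,\dots,n\}$, and consider two events:

- $\mathcal A$: there are edge-disjoint paths of length at most $\mu$ from $v_{j-1}$ to $v_j$, for $j=1,\dots,n$.
- $\mathcal U$: the canonical paths from $v_{j-1}$ to $v_j$ exist for $j\in J$, their union has at least $t/4$ vertices in good $\iota$-blocks, and none of these vertices is marked.

Given $\mathscr F$, the event $\mathcal A$ is increasing and $\mathcal U$ is decreasing in the remaining edges. By the Harris inequality, $\mathbb P(\mathcal A\cap\mathcal U)\le\mathbb P(\mathcal A)e^{-\chi t/4}$. Sum over the $v_j$ and $J$, using the BK inequality and (3.4). The probability that $\mathcal A\cap\mathcal U$ occurs for some choice is at most
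$$\bigl(2\exp\{C\ell_\iota^{d/\Delta}-c\,\ell_\iota^\zeta\}\bigr)^n\le e^{-n}$$
for large $\iota$, because $\zeta>d/\Delta$. Assume from now on that no such choice exists and that the event of Lemma 5.1 occurs.

Suppose $t+1<D_L(x,\mathcal K)<\infty$. Take a geodesic of $\mathbb G_L$ of length $t$ starting at $x$, and cut it into $n$ segments of length $\mu$. Replace each segment that avoids $\mathcal K_\iota$ by the canonical path between its endpoints. The result $\pi$ is again a geodesic. Let $N_i$ be the number of bad $i$-blocks that $\pi$ meets.

By (5.1) and $\zeta\Delta>d$, the number of vertices of $\pi$ in bad $\iota$-blocks is at most
$$(2\ell_\iota)^dN_\iota\le t/4,$$
provided $\iota$ and then $C_4$ are large.

Call a vertex of $\pi$ an *anchor* if it is marked or lies in $\mathcal K_\iota$. If at least half of the segments had no anchor, they would be canonical and would contain at least $t/2$ vertices. At least $t/4$ of these would lie in good $\iota$-blocks, so $\mathcal A\cap\mathcal U$ would occur. Hence more than half of the segments contain an anchor, and $\pi$ has at least $n/4$ anchors.

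Each anchor is within distance one of the core of its $\iota$-block. That core is not in $\mathcal K$, because $D_L(x,\mathcal K)>t+1$. It therefore lies in a stranded core of some level $i-1\ge\iota$, whose bad parent is met by $\pi$. A geodesic has at most $\tau_{i-1}+3$ vertices within distance one of that stranded core. By (5.1),
$$\frac n4\le C\sum_{i>\iota}2^iN_i\le Cn\mu\sum_{i>\iota}2^iw_i^{-\Delta}+C\lambda\le Cn\,2^\iota\ell_\iota^{d-\zeta\Delta}+C\lambda,$$
with $C$ independent of $\iota$.

By the choice of $b$, $2^\iota\ell_\iota^{d-\zeta\Delta}\to0$ as $\iota\to\infty$. So the last inequality fails when $\iota$ and then $C_4$ are large. We conclude that
$$\mathbb P\bigl(t+1<D_L(x,\mathcal K)<\infty\bigr)\le3e^{-\lambda}.$$
Since $t+1\le C\lambda$, the proposition follows. ∎
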